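\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\len}{\mathsf{n}}
\DeclareMathOperator{\inte}{int}

\title[Sets of lengths in semidomains]{Sets of lengths of factorizations in
semidomains and the Bi-UF Positive Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

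\begin{document}

\begin{abstract}
Let $S$ be a subsemiring of an integral domain in which no non-zero element
has an additive inverse. We show that $S=\N_0$ if the additive and the
multiplicative monoid of $S$ are both factorial, which proves the Bi-UF
Positive Conjecture of Baeth, Chapman and Gotti. The conclusion remains true
for length-factorial monoids, and becomes false if either monoid is only
required to be half-factorial.

We also show that the number of factorizations of an element, together with
the length $k_i\ge 2$ of each of them, can be prescribed at will in the
polynomial semiring $S[x]$, and in $S$ itself whenever $S\neq\N_0$ is
additively finitely generated.
\end{abstract}

\maketitle

\section{Introduction}

A natural number can be taken apart as a sum or as a product, and either way
the irreducible pieces are uniquely determined. In a ring the first statement
is empty, because every element has an additive inverse. In a semiring without
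subtraction both statements have content, and they tend to get in each other's
way. The polynomial semiring $\N_0[x]$, for instance, has unique additive
decompositions, but
\[
(1+x^3)(1+x+x^2)=(1+x)(1+x^2+x^4)
\]
are two factorizations into irreducibles. Nakayama and Hashimoto~\cite{NH} used
this identity to show that direct decompositions of finite ordered sets are not
unique.

Baeth, Chapman and Gotti~\cite{BCG} conjectured that such a conflict is
unavoidable: \emph{$\N_0$ is the only subsemiring of $\R_{\ge0}$ whose additive
and multiplicative monoids are both factorial.} This has become known as the
Bi-UF Positive Conjecture. The latest progress we know of is due to Gotti,
Graia, Han and Liang~\cite{GGHL}, who treat quadratic monogenic semirings,
among other partial results. The analogous problem for length-factoriality was
studied by Bu, Vulakh and Zhao~\cite{BVZ}.

In Section~\ref{sec:biuf} we prove the conjecture and its length-factorial
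analogue. We need no embedding into the reals, and we may even allow each of
the two monoids finitely many irreducibles that are not prime. Examples in
Section~\ref{sec:hf} show that neither occurrence of ``factorial'' can be
weakened to ``half-factorial''.

Once uniqueness is known to fail, one wants to know how badly. Cesarz, Chapman,
McAdam and Schaeffer~\cite{CCMS} studied elasticities and distances in
$\R_{\ge0}[x]$, and Gotti and Polo~\cite{GP} studied elasticities in more
general polynomial semirings. Campanini and Facchini~\cite{CF} showed that the
multiplicative monoid of $\N_0[x]$ is neither half-factorial nor Krull. As far
as we know, the sets of lengths of these semirings have not been determined.

We show in Section~\ref{sec:lengths} that there is no restriction on them at
all. Every finite non-empty multiset of integers greater than $1$ is the
multiset of lengths of the factorizations of some element. The same holds in
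every subtraction-free semiring other than $\N_0$ that lies in a domain and is
finitely generated under addition. Thus the quadratic semiring $\N_0[\sqrt2]$
already has all these sets of lengths, although $\Z[\sqrt2]$ is a principal
ideal domain. This result is also one half of the proof in
Section~\ref{sec:biuf}.

The method for polynomial semirings comes from the work of Frisch, Nakato and Rissner~\cite{FNR} on
integer-valued polynomials, which builds on that of Frisch~\cite{Frisch}. They
single out an \emph{indispensable} factor, which together with the denominator
does not lie in the ring until it is multiplied by enough other factors to
cover certain residue classes. They design the covering with convenient
reducible polynomials, and then \emph{replace} these by irreducible ones so
close to them that the covering is undisturbed. We use the first device, with signs
in place of congruences. Our indispensable factor has negative coefficients
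that must be covered. For
additively finitely generated semirings we combine a similar replacement, in
which closeness is measured at the archimedean places, with an
array from the proof of Kainrath's theorem on Krull monoids~\cite{Kainrath}.

Section~\ref{sec:prelim} fixes the terminology, and all lemmas are collected in
Section~\ref{sec:aux}.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. The standard reference on
factorization theory is~\cite{GHK}.

\subsection*{Factorizations}

All monoids are commutative and cancellative. We state the definitions
multiplicatively and use them for additive monoids as well.
\begin{enumerate}
\item A non-unit is \emph{irreducible} if it is not a product of two non-units.
It is \emph{prime} if it divides a product only when it divides one of the
factors.
\item A \emph{factorization} is a product of irreducibles, and its
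\emph{length} is the number of factors. Factorizations that differ only by the
order of the factors and by units are \emph{essentially the same}. The lengths
of the factorizations of an element form its \emph{set of lengths}.
\item A monoid is \emph{atomic} if every non-unit has a factorization.
\item An atomic monoid is \emph{factorial} if any two factorizations of an
element are essentially the same, \emph{half-factorial} if they have the same
length, and \emph{length-factorial} if they are essentially the same whenever
they have the same length.
\item We call a monoid \emph{nearly free} if it is atomic and, up to
associates, only finitely many of its irreducibles are not prime.
\end{enumerate}

\begin{remark}\label{rem:nearlyfree}\leavevmode
\begin{enumerate}
\item A prime occurs equally often in all factorizations of an element. Hence a
nearly free monoid with trivial unit group is the direct product of the
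finitely generated monoid generated by its non-prime irreducibles and the free
monoid on its primes.
\item Length-factorial monoids, and in particular factorial ones, are nearly
free, cf.~\cite{CCGS}. Indeed, let $A$ be a set of representatives of the
irreducibles up to associates, and $Z$ the group of all $z\in\Z^{(A)}$ such
that $\prod_a a^{z_a}$ is a unit. Length-factoriality says that
$z\mapsto\sum_a z_a$ is injective on $Z$. So $Z$ is cyclic and involves only
finitely many $a\in A$. Any other $a$ occurs equally often in all
factorizations of an element, and is therefore prime.
\end{enumerate}
\end{remark}

\subsection*{Semidomains}

A \emph{semidomain} is a subset $S$ of an integral domain that contains $0$ and
$1$ and is closed under addition and multiplication. It carries two monoids,
$(S,+)$ and $S^\bullet=(S\setminus\{0\},\cdot)$. Unless we say ``additive'',
divisors, units and factorizations refer to $S^\bullet$. The set $R=S-S$ is a
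domain, the \emph{ring of differences} of $S$.

We call $S$ \emph{additively reduced} if $s+s'=0$ with $s,s'\in S$ implies
$s=s'=0$. Then $R$ has characteristic $0$ and $S\cap\Z=\N_0$. Semidomains
contained in $\R_{\ge0}$ are called \emph{positive semirings}. They are
additively reduced.

\subsection*{Prime elements in cones}

Let $K$ be a number field of degree $d$ with ring of integers $\calO$. Then
$\calO$ is a lattice in the $\R$-algebra $V=K\otimes_\Q\R$. For $v\in V^\times$
we put
\[
\overline v=v/|\mathrm{N}_{V/\R}(v)|^{1/d}.
\]
The map $v\mapsto\overline v$ is a continuous endomorphism of $V^\times$ with
kernel $\R_{>0}$, and it fixes every element of $\calO^\times$.

We need the following consequence of Hecke's equidistribution theorem for prime
ideals; see~\cite{Hecke}, \cite{Mitsui}, or \cite[Ch.~XV, \S5]{Lang}.

\begin{proposition}[Hecke]\label{prop:hecke}
Let $\mathfrak f$ be a non-zero ideal of $\calO$ and $U$ a non-empty open
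subset of $V^\times$ with $\R_{>0}U=U$. Then infinitely many prime ideals of
$\calO$ have a generator $\pi\in U$ with $\pi\equiv1\bmod\mathfrak f$.
\end{proposition}

\section{Auxiliary results}\label{sec:aux}

We first translate factorizations into partitions of a finite set
(Lemma~\ref{lem:partitions}). We then produce elements with prescribed
partitions, in polynomial semirings by means of an indispensable factor
(Lemma~\ref{lem:indispensable}), and in additively finitely generated
semidomains by replacement (Lemma~\ref{lem:replacement}). The last two lemmas
provide an indispensable factor's multipliers when nothing is known about the
ring of differences.

\begin{definition}\label{def:realize}
Let $S$ be a semidomain inside a domain $T$, let $\Omega\ne\emptyset$ be a
finite set, and let $(p_c)_{c\in\Omega}$ be pairwise non-associated prime
elements of $T$. For $J\subseteq\Omega$ put $p_J=\prod_{c\in J}p_c$. Let
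$\calD$ be a set of subsets of $\Omega$ with $\Omega\in\calD$. We say that
$(p_c)$ \emph{realizes $\calD$ in $S$} if
\begin{enumerate}
\item $p_J\in S$ for all $J\in\calD$, and
\item every divisor of $p_\Omega$ in $S$ is associated in $S$ to $p_J$ for some
$J\in\calD$.
\end{enumerate}
A member of $\calD$ is \emph{indecomposable} if it is non-empty and is not the
disjoint union of two non-empty members of $\calD$.
\end{definition}

\begin{lemma}\label{lem:partitions}
If $(p_c)$ realizes $\calD$ in $S$, then the essentially different
factorizations of $p_\Omega$ in $S$ are the products $p_{J_1}\cdots p_{J_r}$,
where $\{J_1,\ldots,J_r\}$ runs through the partitions of $\Omega$ into
indecomposable members of $\calD$.
\end{lemma}

\begin{proof}
Let $J\in\calD$ be non-empty and such that $p_J$ divides $p_\Omega$ in $S$.
Suppose $p_J=a_1\cdots a_r$ with non-units $a_j\in S$. Each $a_j$ is associated
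to $p_{J_j}$ for some non-empty $J_j\in\calD$, and comparing prime factors in
$T$ gives $J=J_1\uplus\cdots\uplus J_r$. Conversely, every partition of $J$
into non-empty members of $\calD$ expresses $p_J$ as a product of non-units of
$S$.

The case $r=2$ shows that $p_J$ is irreducible exactly when $J$ is
indecomposable. The case $J=\Omega$ now gives the assertion, since $p_J$ and
$p_{J'}$ are associated only for $J=J'$.
\end{proof}

A \emph{cover} of a finite simple graph is a set of vertices that meets every
edge. In the next lemma, $p_0$ is the indispensable factor. It has one negative
coefficient for each edge, and either end of the edge can repair it.

\begin{lemma}\label{lem:indispensable}
Let $S_0$ be an additively reduced semidomain. Consider a finite simple graph
with vertex set $I$, where $0\notin I$, and put $\Omega=\{0\}\cup I$. Let
$\calD$ consist of all subsets of $I$ and all sets $\{0\}\cup J$ with $J$ a
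cover. Then there are polynomials $(p_c)_{c\in\Omega}$ with constant term $1$,
in a finite set $\bX$ of indeterminates, that realize $\calD$ in $S_0[\bX]$.
\end{lemma}

\begin{proof}
Let $\bX$ consist of an indeterminate $X_i$ for each vertex $i$, an
indeterminate $Y_{ij}$ for each edge $\{i,j\}$, and one more indeterminate $Y$.
Put $p_i=1+X_i$ for $i\in I$, and
\[
p_0=1+Y+\sum_{\text{edges }\{i,j\}}Y_{ij}\,g_{ij},\qquad
g_{ij}=X_j(1+X_i^2)+X_i(1+X_j^2)-X_iX_j .
\]
Let $K_0$ be the quotient field of $S_0-S_0$. Each $p_c$ is monic of degree $1$
in one of the indeterminates. So the $p_c$ are prime in $T=K_0[\bX]$, and they
are clearly pairwise non-associated.

Let $J\subseteq I$. The polynomial
\[
(1+X_i)\,g_{ij}=X_j(1+X_i^3)+X_i(1+X_i)(1+X_j^2)
\]
has non-negative coefficients, and by symmetry so has $(1+X_j)g_{ij}$. Hence
$p_0p_J\in\N_0[\bX]$ if $J$ is a cover. If $J$ misses an edge $\{i,j\}$, then
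the coefficient of $Y_{ij}X_iX_j$ in $p_0p_J$ is $-1\notin S_0$. Therefore, for
$J\subseteq\Omega$, we have $p_J\in S_0[\bX]$ if and only if $J\in\calD$.

Finally, let $p_\Omega=AB$ in $S_0[\bX]$. Then $A=a\,p_J$ and
$B=a^{-1}p_{\Omega\setminus J}$ for some $J\subseteq\Omega$ and
$a\in K_0^\times$. The constant terms of $A$ and $B$ are $a$ and $a^{-1}$, so
$a$ is a unit of $S_0$. It follows that $p_J\in S_0[\bX]$, that is,
$J\in\calD$.
\end{proof}

Kronecker's substitution usually creates new factors. Without subtraction it
does not.

\begin{lemma}\label{lem:kronecker}
Let $S_0$ be an additively reduced semidomain, and let
$H\in S_0[X_1,\ldots,X_r]$ have non-zero constant term. Fix an integer
$D>2\deg H$, and let $\kappa\colon S_0[X_1,\ldots,X_r]\to S_0[x]$ be the
substitution $X_j\mapsto x^{D^{j-1}}$. Then $\kappa$ induces a
length-preserving bijection from the essentially different factorizations of
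$H$ to those of $\kappa(H)$.
\end{lemma}

\begin{proof}
By uniqueness of expansions in base $D$, the map $\kappa$ is injective on
monomials of degree less than $D$, and hence on polynomials of degree less than
$D$.

No terms cancel in a product of polynomials over $S_0$. So if a product $AB$
has non-zero constant term, then every monomial of $A$ occurs in $AB$. Let
$\mathcal P$ be the set of polynomials over $S_0$ all of whose monomials occur
in $H$. Then every divisor of $H$ lies in $\mathcal P$, and every divisor of
$\kappa(H)$ equals $\kappa(A)$ for a unique $A\in\mathcal P$.

For $A,B,C\in\mathcal P$ we have $\deg(AB)<D$, so
$\kappa(A)\kappa(B)=\kappa(C)$ is equivalent to $AB=C$. Thus $\kappa$ maps the
divisors of $H$ bijectively onto those of $\kappa(H)$, and it preserves and
reflects all equations $AB=C$ among them. Units, associates, irreducibility and
factorizations are all expressed by such equations.
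\end{proof}

We turn to semidomains with finitely generated additive monoid.

\begin{lemma}\label{lem:cone}
Let $S\ne\N_0$ be an additively reduced semidomain such that $(S,+)$ is
generated by non-zero elements $b_1,\ldots,b_t$. Then $R=S-S$ is an order in a
number field $K\neq\Q$. The closed cone $C=\sum_j\R_{\ge0}b_j$ in
$V=K\otimes_\Q\R$ has non-empty interior and the following properties.
\begin{enumerate}
\item There is a linear form $\ell$ on $V$ that is positive on
$C\setminus\{0\}$, and $\{c\in C\mid\ell(c)=1\}$ is compact.
\item $C\setminus\{0\}$ is closed under multiplication.
\item There is $s_0\in S$ with $R\cap(s_0+C)\subseteq S$.
\item There is $e\in\N$ such that $c^e\in\R_{>0}$ for all $c\in V^\times$ with
$c,c^{-1}\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The domain $R$ has characteristic $0$ and is a finitely generated $\Z$-module,
so it is an order in a number field $K$. If $K=\Q$, then $S=S\cap\Z=\N_0$,
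which is excluded. The $b_j$ span $V$, so $C$ has interior points.

(1) Suppose $\sum_j\lambda_jb_j=0$ with real $\lambda_j\ge0$, not all zero.
This is a linear system with rational coefficients, so it also has a non-zero
solution in $\N_0^t$. That is impossible in an additively reduced semidomain.
Hence $0$ is not in the convex hull of the $b_j$, and some linear form $\ell$
is positive on all $b_j$. The set in question is the convex hull of the
$b_j/\ell(b_j)$.

(2) This follows from (1), because $b_ib_j\in S\setminus\{0\}$.

(3) The set $W=R\cap\sum_j[0,1]b_j$ is finite, and $R\cap C=S+W$. Since
$W\subseteq S-S$, there is $s_0\in S$ with $s_0+W\subseteq S$. This $s_0$ has
the required property.

(4) By (1), $C$ is spanned by its extreme rays, and each of them is spanned by
some $b_j$. Multiplication by $c$ is a linear automorphism of $C$, so it
permutes these rays. With $e=t!$ we get $c^eb_j=\lambda b_j$ for some $j$ and
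some $\lambda>0$. As $b_j\in K^\times$ is invertible in $V$, we have
$c^e=\lambda$.
\end{proof}

The next lemma is the archimedean counterpart of the replacement lemma
of~\cite{FNR}. We lay out the factors on a one-parameter subgroup of
$V^\times$, and then replace them by prime elements. For a function
$\theta\colon\Omega\to\R$ and $J\subseteq\Omega$ we write
$\theta(J)=\sum_{c\in J}\theta(c)$.

\begin{lemma}\label{lem:replacement}
Let $S$ be as in Lemma~\ref{lem:cone}. Let $\Omega\neq\emptyset$ be a finite
set and $\theta\colon\Omega\to\R$ a function with $\theta(\Omega)=0$. Then
there are prime elements $(p_c)_{c\in\Omega}$ of $\calO$ that realize
$\calD=\{J\subseteq\Omega\mid\theta(J)=0\}$ in $S$.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:cone}. Note that $S\subseteq\calO$.

First, we set up the model. Choose $\xi\in V\setminus\R$, and put
$\gamma(\tau)=\exp(\tau\xi)$ for $\tau\in\R$. The $\tau$ with
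$\gamma(\tau)\in\R_{>0}$ form a closed subgroup of $\R$. It is proper, because
$\gamma'(0)=\xi\notin\R$, and therefore countable. Since $\calO^\times$ is
countable, only countably many $\tau$ satisfy
$\gamma(\tau)\in\R_{>0}\calO^\times$. After multiplying $\theta$ by a suitable
non-zero real number, we may thus assume that
\begin{equation}\label{eq:generic}
\gamma(e\,\theta(J))\notin\R_{>0}\calO^\times
\qquad\text{for all }J\subseteq\Omega\text{ with }J\notin\calD.
\end{equation}

Second, we choose a family of primes for every sufficiently large $k\in\N$. Fix
$\eta\in\inte C$, and put $v_{c,k}=\gamma(\theta(c))(1+\eta/k)\in V^\times$.
For non-empty $J\in\calD$ we have
\[
\prod_{c\in J}v_{c,k}=(1+\eta/k)^{|J|}\in \eta/k+C\subseteq\inte C .
\]
Choose compact neighborhoods $U_{c,k}\subseteq V^\times$ of the $v_{c,k}$, of
diameter at most $1/k$, such that $\prod_{c\in J}U_{c,k}\subseteq\inte C$ for
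all these $J$. By compactness there is $\lambda_k\ge1$ such that
\[
\lambda\prod_{c\in J}U_{c,k}\subseteq s_0+C
\qquad\text{for all }\lambda\ge\lambda_k\text{ and all non-empty }J\in\calD.
\]
Let $\mathfrak f$ be a non-zero ideal of $\calO$ contained in $R$. The bounded
set $(0,\lambda_k]\,U_{c,k}$ contains only finitely many elements of $\calO$.
Hence Proposition~\ref{prop:hecke} provides pairwise non-associated prime
elements
\[
p_{c,k}\in[\lambda_k,\infty)\,U_{c,k},\qquad p_{c,k}\equiv1\bmod\mathfrak f
\qquad(c\in\Omega).
\]
They lie in $R$. Put $p_{J,k}=\prod_{c\in J}p_{c,k}$. By
Lemma~\ref{lem:cone}(3), $p_{J,k}\in S$ for all $J\in\calD$. Moreover, for
every $J\subseteq\Omega$,
\begin{equation}\label{eq:limit}
\overline{p_{J,k}}\longrightarrow\overline{\gamma(\theta(J))}
\qquad(k\to\infty).
\end{equation}

Third, we show that for some $k$ every divisor of $p_{\Omega,k}$ in $S$ equals
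$p_{J,k}$ for some $J\in\calD$. Suppose not. Then for every large $k$ there are
$a_k,a_k'\in S$, $u_k\in\calO^\times$ and $J_k\subseteq\Omega$ with
\[
p_{\Omega,k}=a_ka_k',\qquad a_k=u_k\,p_{J_k,k},\qquad
\text{and}\quad u_k\ne1\ \text{ or }\ J_k\notin\calD .
\]
Passing to a subsequence, we may assume that $J_k=J$ is constant, and that
$a_k/\ell(a_k)$ and $a_k'/\ell(a_k')$ converge to elements $a$ and $a'$ of
$C\setminus\{0\}$.

By Lemma~\ref{lem:cone}(2), $aa'\neq0$. This product is a limit of positive
multiples of the elements $\overline{p_{\Omega,k}}$, which tend to $1$. So
$aa'\in\R_{>0}$. Hence $a$ is invertible with $a^{-1}\in C$, and
$a^e\in\R_{>0}$ by Lemma~\ref{lem:cone}(4).

By \eqref{eq:limit}, the sequence $u_k=\overline{a_k}/\overline{p_{J,k}}$
converges to $\overline a/\overline{\gamma(\theta(J))}$. Since $\calO$ is
discrete in $V$, it is eventually equal to a unit $u$, and
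\[
u\,\gamma(\theta(J))\in\R_{>0}\,a .
\]
Taking $e$-th powers and using \eqref{eq:generic}, we find $J\in\calD$. So
$\gamma(\theta(J))=1$, whence $u\in C$ and $u^e\in\R_{>0}$. The latter gives
$u^e=\overline{u^e}=1$. As $J\in\calD$, we must have $u\neq1$, and therefore
$1+u+\cdots+u^{e-1}=0$ in $K$. But $\ell$ is positive on every term of this
sum, a contradiction.
\end{proof}

Let $k_1,\ldots,k_n\ge2$ and $\Omega=\prod_{h=1}^n\{1,\ldots,k_h\}$. A
\emph{slice of direction $h$} is a subset of $\Omega$ obtained by fixing the
$h$-th coordinate. The following lemma goes back to Kainrath~\cite{Kainrath}.
We include the short proof.

\begin{lemma}\label{lem:array}
There is a function $\theta\colon\Omega\to\R$ such that $\theta(J)=0$ if and
only if $J$ is a (possibly empty) union of slices of one direction.
\end{lemma}

\begin{proof}
Let $E\subseteq\R^\Omega$ be the span of the indicator functions of the slices.
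Its elements have the form
$(c_1,\ldots,c_n)\mapsto\alpha_1(c_1)+\cdots+\alpha_n(c_n)$. If two of the
$\alpha_h$ are non-constant, such a function takes at least three values. So
the indicator function of $J$ lies in $E$ exactly when $J$ is a union of slices
of one direction.

For each other $J$, the equation $\theta(J)=0$ defines a proper subspace of
$E^\perp$. Any $\theta\in E^\perp$ outside these finitely many subspaces will
do.
\end{proof}

The remaining two lemmas are needed in Section~\ref{sec:biuf}. The first is a
special case of a classical theorem of Poincar\'e and P\'olya~\cite{Polya}.
Products of this kind also appear in~\cite{CCMS}.

\begin{lemma}\label{lem:multiplier}
For all $n,m,m'\in\N$ there is $k\in\N$ such that
$(n^2-nX+X^2)(m'+mX)^k\in\N_0[X]$.
\end{lemma}

\begin{proof}
Put $X=nY$ and $\varepsilon=mn/m'$. It suffices to show that
$(1-Y+Y^2)(1+\varepsilon Y)^k$ has non-negative coefficients for
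$k\ge\max(\varepsilon,1/\varepsilon)$. Let $h_j=\binom kj\varepsilon^j$, with
$h_j=0$ for $j<0$ and for $j>k$. The coefficient of $Y^j$ is
$h_j-h_{j-1}+h_{j-2}$.

It is positive for $j=0$ and $j=k+2$. For $j=1$ it is $k\varepsilon-1\ge0$, and
for $j=k+1$ it is $\varepsilon^{k-1}(k-\varepsilon)\ge0$. For $2\le j\le k$ we
have
\[
\frac{h_{j-1}^2}{h_jh_{j-2}}=\frac{j}{j-1}\cdot\frac{k-j+2}{k-j+1}\le4,
\]
so that $h_{j-1}\le2\sqrt{h_jh_{j-2}}\le h_j+h_{j-2}$.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $S$ be an additively reduced semidomain such that $(S,+)$ is nearly free.
Let $x\in S$, and let $A$ be a finite set of non-units of $S^\bullet$. Then
there are $m,m'\in\N$ such that no element of $A$ divides $m'+mx$ in $S$.
\end{lemma}

\begin{proof}
By Remark~\ref{rem:nearlyfree}(1), $(S,+)=M\oplus\N_0^{(B)}$, where $M$ is
finitely generated and $B$ is the set of additive primes. Hence
$R=(M-M)\oplus\Z^{(B)}$. Consider the additively reduced semidomain
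\[
\widetilde S=\{r\in R\mid kr\in S\text{ for some }k\in\N\}.
\]
We have $\widetilde S=\widetilde M\oplus\N_0^{(B)}$, where $\widetilde M$ is the
set of points of the lattice $M-M$ in the rational polyhedral cone spanned by
$M$. This has two consequences.
\begin{enumerate}
\item An element $r\in R$ lies in $\widetilde S$ if $\varphi(r)\ge0$ for every
additive map $\varphi\colon R\to\Z$ that is non-negative on $S$.
\item By Gordan's lemma, $\widetilde M$ is finitely generated. So
$(\widetilde S,+)$ is atomic, and all but finitely many of its irreducibles lie
in $B$.
\end{enumerate}

Choose $m\in\N$ such that $m/a\in R$ for every $a\in A$ that divides some
positive integer in $R$. Put $h_j=(1+mj)+mx$ for $j\in\N$. It suffices to show
that each $a\in A$ divides only finitely many $h_j$ in $S$.

Suppose $a\in A$ divides infinitely many of them. The difference of two of
these is a positive integer divisible by $a$ in $R$. So $m/a\in R$, and for a
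suitable $j$
\[
a^{-1}=h_j/a-(m/a)(j+x)\in R .
\]
For $\varphi$ as in (1), the inequality
\[
0\le\varphi(h_j/a)=(1+mj)\,\varphi(a^{-1})+m\,\varphi(xa^{-1})
\]
holds for infinitely many $j$, which forces $\varphi(a^{-1})\ge0$. Hence
$a^{-1}\in\widetilde S$, and multiplication by $a^{-1}$ is an automorphism of
$(\widetilde S,+)$.

We claim that $a^{-k}\in S$ for some $k\in\N$. This is clear if $a$ has finite
multiplicative order. Otherwise write $1=w_1+\cdots+w_l$ with additive
irreducibles $w_i$ of $\widetilde S$. For each $i$, the elements $a^{-k}w_i$
with $k\in\N$ are distinct additive irreducibles of $\widetilde S$. By (2) they
lie in $B$ for all large $k$, and then $a^{-k}=\sum_ia^{-k}w_i\in S$.

Now $a^{-1}=a^{k-1}a^{-k}\in S$, although $a$ is a non-unit. This contradiction
proves the lemma.
\end{proof}

\section{Construction of elements with prescribed sets of lengths}
\label{sec:lengths}

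\begin{theorem}\label{thm:lengths}
Let $S$ be a semidomain of one of the following two kinds:
\begin{enumerate}
\item $S=S_0[x]$ for an additively reduced semidomain $S_0$;
\item $S$ is additively reduced, $(S,+)$ is finitely generated, and
$S\neq\N_0$.
\end{enumerate}
Let $n\ge1$, and let $k_1,\ldots,k_n\ge2$ be integers, not necessarily
distinct. Then some element of $S$ has exactly $n$ essentially different
factorizations, and their lengths are $k_1,\ldots,k_n$.
\end{theorem}

\begin{proof}
First, let $S=S_0[x]$. Let $I=I_1\uplus\cdots\uplus I_n$ with $|I_h|=k_h-1$,
and join two elements of $I$ by an edge when they lie in different parts. This
is the covering pattern of the block matrix in~\cite{FNR}. A set $J\subseteq I$
is a cover if and only if $I\setminus J$ lies within one part. So the minimal
covers are the $n$ sets $I\setminus I_h$.

Take $\Omega$, $\calD$ and $(p_c)$ as in Lemma~\ref{lem:indispensable}. The
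indecomposable members of $\calD$ are the singletons $\{i\}$ with $i\in I$ and
the sets $\{0\}\cup(I\setminus I_h)$. By Lemma~\ref{lem:partitions}, the
essentially different factorizations of $p_\Omega$ in $S_0[\bX]$ are
\[
p_\Omega=\bigl(p_0\,p_{I\setminus I_h}\bigr)\cdot\prod_{i\in I_h}p_i
\qquad(1\le h\le n),
\]
where the bracket is a single irreducible factor. The $h$-th of them has length
$k_h$. Since $p_\Omega$ has constant term $1$, Lemma~\ref{lem:kronecker}
carries these factorizations over to $S_0[x]$.

Second, let $S$ be of the second kind. Take $\Omega$ and $\theta$ as in
Lemma~\ref{lem:array}. By Lemma~\ref{lem:replacement}, some family $(p_c)$
realizes in $S$ the set $\calD$ of all unions of slices of one direction.

As all $k_h\ge2$, no slice contains another one. So the indecomposable members
of $\calD$ are the slices. Two slices of different directions always meet.
Hence there are exactly $n$ partitions of $\Omega$ into slices, one for each
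direction $h$, and the $h$-th has $k_h$ parts. By Lemma~\ref{lem:partitions},
$p_\Omega$ is the required element.
\end{proof}

\begin{corollary}\label{cor:sets}
Every finite non-empty set of integers greater than $1$ is a set of lengths in
each of the semirings
\[
\N_0[x],\qquad \Q_{\ge0}[x],\qquad \R_{\ge0}[x],\qquad
\N_0[\sqrt[d]{m}\,]\quad(d,m\in\N,\ \sqrt[d]{m}\notin\N).
\]
\end{corollary}

\begin{remark}
Up to units, the non-zero elements of $\R_{\ge0}[x]$ are the generating
functions of the finitely supported probability distributions on $\N_0$.
Theorem~\ref{thm:lengths} therefore yields such a distribution with exactly $n$
decompositions as a convolution of indecomposable distributions, the numbers of
factors being $k_1,\ldots,k_n$.
\end{remark}

\section{Not a bi-factorial semidomain}\label{sec:biuf}

In a general semidomain there may be no prime elements with which to carry out
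the construction of Section~\ref{sec:lengths}. To refute uniqueness of
factorization, however, the pattern of a single edge is enough. We need one
indispensable factor $q\notin S$, and two multipliers without a common factor
each of which moves $q$ into $S$.

\begin{theorem}\label{thm:biuf}
Let $S$ be an additively reduced semidomain. If $(S,+)$ and $S^\bullet$ are
both nearly free, then $S=\N_0$.
\end{theorem}

\begin{proof}
Suppose $S\neq\N_0$. By Remark~\ref{rem:nearlyfree}(1),
$(S,+)=M\oplus\N_0^{(B)}$ with $M$ finitely generated.

First, assume that $B$ is finite. Then Theorem~\ref{thm:lengths}(2) applies.
For every $n\ge2$ it gives an element with $n$ essentially different
factorizations of length $2$. By cancellation, no two of them have a factor in
common up to associates. So none of the factors is prime, and $S^\bullet$ has
at least $n$ pairwise non-associated irreducibles that are not prime. As $n$ is
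arbitrary, $S^\bullet$ is not nearly free, a contradiction.

Second, assume that $B$ is infinite. Choose $x\in B$ that does not occur in the
additive decomposition of $1$. Let $\varphi\colon R\to\Z$ be the coefficient of
$x$ in $R=(M-M)\oplus\Z^{(B)}$. Then $\varphi$ is non-negative on $S$, with
$\varphi(1)=0$ and $\varphi(x)=1$. Fix an integer $n>\varphi(x^2)$ and put
\[
q=n^2-nx+x^2 .
\]
Since $\varphi(q)=\varphi(x^2)-n<0$, we have $q\notin S$. On the other hand,
$(n+x)q=n^3+x^3\in S$.

Let $A$ consist of representatives of the non-prime irreducibles of
$S^\bullet$, together with the factors in one factorization of $n+x$ (none, if
$n+x$ is a unit). This is a finite set of non-units. By Lemma~\ref{lem:avoid},
there is $h=m'+mx$ with $m,m'\in\N$ that is divisible by no element of $A$. By
Lemma~\ref{lem:multiplier}, $w=qh^k$ lies in $S^\bullet$ for some $k\in\N$.

All irreducible divisors of $h$ are prime, and none of them divides $n+x$. So
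$h^k=u\,\pi_1\cdots\pi_r$ with a unit $u$ and $r\geq 0$ primes $\pi_i$ not
dividing $n+x$. In $S^\bullet$ we have
\[
(n+x)\,w=(n^3+x^3)\,u\,\pi_1\cdots\pi_r .
\]
The primes $\pi_1,\ldots,\pi_r$ can therefore be cancelled from $w$ one after
the other. This shows $q=w/h^k\in S$, again a contradiction.
\end{proof}

Part (1) of the following corollary contains the Bi-UF Positive Conjecture.

\begin{corollary}\label{cor:biuf}
Let $S$ be a semidomain.
\begin{enumerate}
\item The monoids $(S,+)$ and $S^\bullet$ are both factorial if and only if $S$
is a unique factorization domain or $S=\N_0$. In particular, $\N_0$ is the only
positive semiring with this property.
\item If $S$ is additively reduced and both monoids are length-factorial, then
$S=\N_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For additively reduced $S$, both statements follow from Theorem~\ref{thm:biuf}
and Remark~\ref{rem:nearlyfree}(2).

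Suppose $S^\bullet$ is factorial and contains both $s$ and $-s$. From
$s^2=(-s)^2$ we see that $s$ and $-s$ are associated. So $-1\in S$, and $S$ is
a unique factorization domain. Conversely, the additive monoid of a ring is a
group, and hence factorial.
\end{proof}

\begin{remark}
Part (1) can be had without Hecke's theorem. Let $(S,+)$ be free with basis
$B$. Then $1\in B$, because $1=s+s'$ with $s,s'\neq0$ would give $b=bs+bs'$ for
every $b\in B$. So if $S\neq\N_0$, the second half of the proof of
Theorem~\ref{thm:biuf} applies to any $x\in B\setminus\{1\}$, whether or not
$B$ is infinite.
\end{remark}

\section{Half-factorial examples}\label{sec:hf}

By Theorem~\ref{thm:lengths}, no additively finitely generated positive
semiring other than $\N_0$ is multiplicatively half-factorial. We now show that
some finiteness assumption is needed for this, and that
Corollary~\ref{cor:biuf} is sharp on both sides. We claim no priority for
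semirings in which both monoids are merely half-factorial. The point here is
that one of the two is factorial. The first construction adjoins generic
factorizations, a device used for domains by Roitman~\cite{Roitman}.

\begin{theorem}\label{thm:hf}
There are positive semirings $S_1,S_2\neq\N_0$ such that
\begin{enumerate}
\item $(S_1,+)$ is factorial and $S_1^\bullet$ is half-factorial;
\item $(S_2,+)$ is half-factorial and $S_2^\bullet$ is factorial.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We consider pairs $(S,T)$, where $T\subseteq\R$ is a countable unique
factorization domain and $S\subseteq T$ is a positive semiring with free
additive monoid and $S\cap T^\times=\{1\}$. One such pair is $(\N_0,\Z)$. For
$s\in S^\bullet$ let $\len(s)$ be the number of prime factors of $s$ in $T$,
counted with multiplicity.

Suppose $\len(s)\ge2$. Choose a prime factor $\pi>0$ of $s$ in $T$ and a real
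number $z>0$ transcendental over $T$, and put
\[
a=\pi z,\qquad b=(s/\pi)z^{-1},\qquad S'=S[a,b],\qquad T'=T[z,z^{-1}].
\]
Since $ab=s\in S$, and since $z$ is transcendental,
\[
S'=S\oplus\bigoplus_{i\ge1}Sa^i\oplus\bigoplus_{i\ge1}Sb^i .
\]
So $(S',+)$ is free, on a basis that extends the basis of $(S,+)$.

The ring $T'$ is a unique factorization domain, its units are the elements
$uz^i$ with $u\in T^\times$ and $i\in\Z$, and the primes of $T$ remain prime in
it. As $\pi$ and $s/\pi$ are non-units of $T$, we get
$S'\cap T'^\times=S\cap T^\times=\{1\}$. Thus $(S',T')$ is again a pair of our
kind. Its function $\len$ extends the previous one, and $s=ab$ with
$\len(a),\len(b)\ge1$.

Starting from $(\N_0,\Z)$, we repeat this step. All rings involved are
countable, so by a diagonal enumeration we can arrange that every element $s$
with $\len(s)\ge2$ that ever appears is treated at some stage. Let $S_1$ be the
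union of the resulting chain of semirings. Its additive monoid is free, and it
contains transcendental numbers.

The homomorphism $\len\colon S_1^\bullet\to\N_0$ vanishes only at $1$, and
every $s$ with $\len(s)\ge2$ is a product of two non-units. Hence $S_1^\bullet$
is atomic, its irreducibles are the elements with $\len(s)=1$, and every
factorization of $s$ has length $\len(s)$.

(2) Fix a transcendental number $\tau$ with $0<\tau<1$. Let $S_2$ consist of
$0$ and all numbers $f(\tau)$, where $f\in\Z[X]$ is positive on $[0,\tau]$. We
identify $f(\tau)$ with $f$. The prime factors of such an $f$ in $\Z[X]$ have
no zero in $[0,\tau]$, so they can be taken to be positive there. Hence
$S_2^\bullet$ is free on these primes.

The map $f\mapsto f(0)$ is additive and takes $S_2\setminus\{0\}$ into $\N$.
Suppose $f(0)\ge2$. Then $f>1$ near $0$, and $(1-X)^k$ tends to $0$ uniformly
on $[\delta,\tau]$ for each $\delta>0$. So for large $k$ we have
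$0<(1-X)^k<f$ on $[0,\tau]$, and $f$ is a sum of two non-zero elements of
$S_2$. It follows that $(S_2,+)$ is atomic, that its irreducibles are the $f$
with $f(0)=1$, and that every additive factorization of $f$ has length $f(0)$.
Finally, $1+\tau\in S_2\setminus\N_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCG}
N.~R. Baeth, S.~T. Chapman, and F.~Gotti.
Bi-atomic classes of positive semirings.
\emph{Semigroup Forum}, 103:1--23, 2021.

\bibitem{BVZ}
A.~Bu, J.~Vulakh, and A.~Zhao.
Length-factoriality and pure irreducibility.
\emph{Comm. Algebra}, 51, 2023.

\bibitem{CF}
F.~Campanini and A.~Facchini.
Factorizations of polynomials with integral non-negative coefficients.
\emph{Semigroup Forum}, 99:317--332, 2019.

\bibitem{CCMS}
P.~Cesarz, S.~T. Chapman, S.~McAdam, and G.~J. Schaeffer.
Elastic properties of some semirings defined by positive systems.
In \emph{Commutative Algebra and its Applications}, pages 89--101. De Gruyter,
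2009.

\bibitem{CCGS}
S.~T. Chapman, J.~Coykendall, F.~Gotti, and W.~W. Smith.
Length-factoriality in commutative monoids and integral domains.
\emph{J. Algebra}, 578:186--212, 2021.

\bibitem{Frisch}
S.~Frisch.
A construction of integer-valued polynomials with prescribed sets of lengths of
factorizations.
\emph{Monatsh. Math.}, 171:341--350, 2013.

\bibitem{FNR}
S.~Frisch, S.~Nakato, and R.~Rissner.
Sets of lengths of factorizations of integer-valued polynomials on Dedekind
domains with finite residue fields.
\emph{J. Algebra}, 528:231--249, 2019.

\bibitem{GHK}
A.~Geroldinger and F.~Halter-Koch.
\emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}.
Chapman \& Hall/CRC, 2006.

\bibitem{GGHL}
F.~Gotti, O.~Graia, D.~Han, and H.~Liang.
The Bi-UF Positive Conjecture for quadratic monogenic semirings and related
progress.
arXiv:2607.22669, 2026.

\bibitem{GP}
F.~Gotti and H.~Polo.
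On the arithmetic of polynomial semidomains.
\emph{Forum Math.}, 35, 2023. arXiv:2203.11478.

\bibitem{Hecke}
E.~Hecke.
Eine neue Art von Zetafunktionen und ihre Beziehungen zur Verteilung der
Primzahlen. Zweite Mitteilung.
\emph{Math. Z.}, 6:11--51, 1920.

\bibitem{Kainrath}
F.~Kainrath.
Factorization in Krull monoids with infinite class group.
\emph{Colloq. Math.}, 80:23--30, 1999.

\bibitem{Lang}
S.~Lang.
\emph{Algebraic Number Theory}. Second edition. Springer, 1994.

\bibitem{Mitsui}
T.~Mitsui.
Generalized prime number theorem.
\emph{Japan. J. Math.}, 26:1--42, 1956.

\bibitem{NH}
T.~Nakayama and J.~Hashimoto.
On a problem of G.~Birkhoff.
\emph{Proc. Amer. Math. Soc.}, 1:141--142, 1950.

\bibitem{Polya}
G.~P\'olya.
\"Uber positive Darstellung von Polynomen.
\emph{Vierteljschr. Naturforsch. Ges. Z\"urich}, 73:141--145, 1928.

\bibitem{Roitman}
M.~Roitman.
Polynomial extensions of atomic domains.
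\emph{J. Pure Appl. Algebra}, 87:187--199, 1993.

\end{thebibliography}

\end{document}
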